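\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ci}{\mathsf{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the length of minimal zero-sum sequences in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq\R^d$ be a convex body with the origin in its interior. We prove that the longest minimal zero-sum sequence of lattice points of $mK$ has $(\T(K)+o(1))m^d$ terms, where $\T(K)/d!$ is the largest volume of a simplex in $K$ containing the origin. For the cube this answers a question of Plagne and Tringali, and the constant is Hadamard's maximal determinant. Moreover, for balls and for symmetric planar bodies, we show that $d+1$ distinct points attain the maximum exactly once $m$ is large. In particular, for large $m$ the Davenport constant of $[-m,m]^2\cap\Z^2$ is $4m^2$ minus the least prime not dividing $m$.
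\end{abstract}
\maketitle

\section{Introduction}
Fix $d\geq 2$, and let $A\subseteq\Z^d$ be a finite set which spans $\R^d$ and has $0$ in its convex hull. A sequence $a_1,\ldots,a_h\in A$ is a \emph{minimal zero-sum sequence} if its sum is $0$ and no non-empty proper subsequence has sum $0$. The largest possible length $h$ is the \emph{Davenport constant} $\D(A)$.

The simplest examples are the \emph{circuits}: those whose distinct terms satisfy only one linear relation, up to scaling. Write $\Vol:=d!\,\vol$. If $a_0,\ldots,a_d$ span $\R^d$ and $\sum z_ia_i=0$ with coprime integers $z_i\geq0$, then by Cramer's rule the corresponding circuit has length
\begin{equation}\label{cramer}
z_0+\cdots+z_d=\frac{\Vol(\mathrm{conv}\{a_0,\ldots,a_d\})}{[\Z^d:\langle a_0,\ldots,a_d\rangle]}.
\end{equation}
Let $\Ci(A)$ be the largest length of a circuit. For a compact set $X$, let $\T(X)$ be the largest value of $\Vol$ on a simplex that contains $0$ and has its vertices in $X$. Thus $\Ci(A)\leq\min\{\D(A),\T(A)\}$.

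The study of $\D(A)$ goes back to van Emde Boas, and was taken up by Baeth--Geroldinger \cite{BG} in connection with direct-sum decompositions of modules. In dimension one, a theorem of Lambert \cite{Lam} gives $\D([-m,m]\cap\Z)=2m-1$ for $m\geq2$. In 2015, Plagne--Tringali \cite{PT} proved that
\[(2m-1)^d\leq \D([-m,m]^d\cap\Z^d)\leq\big(2(d-1+1/d)m+1\big)^d,\]
and raised the question of whether there is an asymptotic formula. Girard--Plagne \cite{GP} studied balls and boxes in dimensions $2$ and $3$, and improved the lower bounds by constructing long circuits; their bound for the square is the value in Corollary \ref{square} below. To our knowledge, the upper and lower bounds have remained a constant factor apart for every $d\geq2$.

\subsection{Convex bodies}
We close this gap in all dimensions.

\begin{thm}\label{MT1}
There is $c=c(d)>0$ such that, for every convex body $K\subseteq\R^d$ with $0$ in its interior,
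\[\D(mK\cap\Z^d)=\T(K)\,m^d+O_K(m^{d-c}).\]
\end{thm}

\begin{xrem}[Symmetric bodies]
If $K=-K$, then every largest simplex in $K$ contains $0$. Indeed, its barycentric coordinates $\beta_i$ satisfy $|\beta_i|\leq1$ on $K$, so $2\beta_i(0)=\beta_i(b_i)+\beta_i(-b_i)\geq0$, where $b_i$ is the $i$th vertex. Hence $\T([-1,1]^d)$ is the largest determinant of a $\pm1$ matrix of order $d+1$, which is $4,16,48,160$ for $d=2,3,4,5$. For the Euclidean unit ball, $\T(K)=(d+1)^{(d+1)/2}d^{-d/2}$.
\end{xrem}

The Davenport constant of the box is also the largest $\ell^1$-norm of a Graver basis element of an integer matrix with $d$ rows and entries in $[-m,m]$. So Theorem \ref{MT1} gives the asymptotically sharp form of the bound $(2dm+1)^d$ used in integer programming \cite{EHK}.

\subsection{General sets}
The upper bound does not need convexity. Put
\[P:=\mathrm{conv}(A\cup-A),\qquad V:=\vol(P),\]
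and let $w$ be the largest real number such that $w^{-1}P$ contains $d$ linearly independent lattice points. Note that $V\gg_d w^d$.

\begin{thm}\label{MT2}
There is $c=c(d)>0$ such that, if $w^c\geq\log V$, then
\[\D(A)\leq\T(A)+O_d(Vw^{-c}).\]
\end{thm}

A closely related exact bound was conjectured by Sturmfels \cite[Conjecture 4.8]{Stu}, and disproved in high dimension by Tatakis--Thoma \cite{TT}. The quantity $\D(A)$ is also the degree needed to generate the invariants of a torus acting with weights $A$, and Wehlau \cite{Weh} conjectured that $\D(A)\leq\Vol(\mathrm{conv}\,A)$. Theorem \ref{MT2} gives this up to a factor $1+o(1)$ when $w\to\infty$ with $w^c\geq\log V$. We do not prove Wehlau's conjecture in general.

\subsection{Exact values}

\begin{thm}\label{MT3}
Let $K=-K$ be a convex body. Suppose that $d=2$, or that every largest simplex in $K$ has $0$ in its interior. Then, for all sufficiently large $m$,
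\[\D(mK\cap\Z^d)=\Ci(mK\cap\Z^d).\]
\end{thm}

This covers Euclidean balls in every dimension. It also covers cubes whenever a Hadamard matrix of order $d+1$ exists, since their largest simplices are then regular and centred.

\begin{cor}\label{square}
Let $q(m)$ be the least prime not dividing $m$. For all sufficiently large integers $m$,
\[\D([-m,m]^2\cap\Z^2)=4m^2-q(m).\]
\end{cor}

\subsection{Method}
Part of our argument resembles T\'afula's proof of the structure theorem for $t$-representable sumsets \cite{Taf}, which builds on Granville--Shakan \cite{GS}. There, Carath\'eodory's theorem reduces the problem to a simplex $B$; a point is then represented by reaching its residue class modulo $\langle B\rangle$ and filling in the rest with multiples of $B$. Here each term may be used only once, so multiples are not freely available. We therefore take the vertices of $B$ to be points that are themselves $t$-representable, for large $t$, by disjoint subsequences.

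Finding such points with sunflowers is an idea of Erd\H{o}s--S\'ark\"ozy \cite{ES}. Reserving terms for later filling is familiar from Szemer\'edi--Vu \cite{SV}, and the Steinitz lemma is used as in \cite{PT}. The structure we find resembles the theorem of Savchev--Chen \cite{SC} and Yuan \cite{Yuan} for cyclic groups.

\section{Lemmas on subset sums}\label{sec2}
In Sections \ref{sec2} and \ref{sec3}, implied constants depend only on $d$. Write $\|\cdot\|$ for the norm with unit ball $P$, write $|y|:=\sum y_i$ for a vector $y\geq0$, and put $\sigma(J):=\sum_{i\in J}a_i$. We use three classical results.
\begin{itemize}
\item (Blichfeldt \cite{Bli}) If a symmetric convex body $Q\subseteq\R^k$ contains $k$ independent points of a lattice $\Lambda$, then $|Q\cap\Lambda|\ll_k\vol(Q)/\det\Lambda$.
\item (Steinitz lemma \cite{GrS}) Vectors of $Q$ with sum $0$ can be ordered so that all partial sums lie in $kQ$.
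\item (Erd\H{o}s--Rado \cite{ER}) Among more than $r!(t-1)^r$ sets of size $r$, there are $t$ whose pairwise intersections all coincide.
\end{itemize}
If $\xi$ is a linear form with $\max_P|\xi|=1$, and $X\geq1$, $\rho\geq1/w$, then the slab
\begin{equation}\label{slab}
\{x:\|x\|\leq X,\ |\xi(x)|\leq\rho\}\quad\text{has volume }\ll X^{d-1}\rho V.
\end{equation}
It contains $w^{-1}P$, so Blichfeldt's bound applies to it.

\begin{lem}[Rounding]\label{round}
Let $v_i\in\R^k$ for $i\in I$, and let $y\in[0,1]^I$. There is $J\subseteq I$ such that $\sum_Jv_i-\sum_Iy_iv_i$ is a combination of at most $k$ of the $v_i$, with coefficients in $[-1,1]$.
\end{lem}
\begin{proof}
A vertex of $\{x\in[0,1]^I:\sum x_iv_i=\sum y_iv_i\}$ has at most $k$ fractional coordinates.
\end{proof}

\begin{lem}\label{LP}
Let $Q,\Lambda$ be as in Blichfeldt's bound, with $k\leq d+1$, and put $N:=\vol(Q)/\det\Lambda$. Let $v_i\in Q\cap\Lambda$ $(i\in I)$ have no non-empty proper subfamily with sum $0$. Let $y\in[0,1]^I$ and $u:=\sum y_iv_i$.
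\begin{enumerate}
\item[(i)] If $u\in Q$, then $|y|\ll N$.
\item[(ii)] There are $0\leq y'\leq y$ with $|y'|\geq|y|-O(N)$, a linearly independent subfamily $B$, and $y^*\geq0$ supported on $B$, such that $u=\sum y'_iv_i=\sum y_i^*v_i$. Each $v_i$ with $y_i'>0$ lies in the span of $B$ and has coordinate sum at least $1$ in this basis. In particular, $|y^*|\geq|y'|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Rounding the vectors $(v_i,1)$ gives at least $|y|-k-1$ of the $v_i$ with sum in $(k+2)Q$. Append $k+2$ vectors of $Q$ cancelling this sum, apply the Steinitz lemma, and delete them again. The non-empty partial sums are distinct lattice points of $(2k+2)Q$.

(ii) Choose $0\leq y^0\leq y$ with $\sum y^0_iv_i=0$ and $|y^0|$ maximal, and put $y':=y-y^0$. By (i), $|y^0|\ll N$. There is no non-trivial non-negative relation on the support of $y'$. So the linear program of maximizing $|x|$ over $x\geq0$ on this support, subject to $\sum x_iv_i=u$, is bounded. Take an optimal, dual feasible basis $B$.
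\end{proof}

\begin{lem}[$t$-representable points]\label{trep}
Let $L\geq\log V$ be large. Any $k\geq L^4$ terms from $A$ contain $t\geq k/L^3$ disjoint non-empty blocks with the same sum and the same size, which is at most $L$.
\end{lem}
\begin{proof}
Put $r:=\lfloor L\rfloor$ and $t:=\lceil k/L^3\rceil$. Sums of $r$ terms take $O(L^dV)\leq10^r$ values. So at least $(k/10r)^r>r!(t-1)^r$ sets of $r$ indices share a sum. Take the $t$ sets given by Erd\H{o}s--Rado, and remove their common part.
\end{proof}

In the next lemma, $\TT=\R/\Z\times G_0$ with $G_0$ finite abelian, and $\TT_0=\R/\Z\times\{0\}$. Different cosets of $\TT_0$ are at infinite distance from each other. Real numbers are read in $\TT_0$.

\begin{lem}\label{torus}
Let $N\geq|G_0|$ be a large integer, and let $0<\eta\leq N^{-3}$. For every finite family $(g_i)$ in $\TT$, there are a set $E$ of $\eta^{-O(1)}$ indices and a subgroup $H\leq\TT$ such that:
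\begin{enumerate}
\item[(i)] $H\supseteq\TT_0$ or $|H|\leq N^2$;
\item[(ii)] each $g_i$ with $i\notin E$ is within $\eta$ of $H$;
\item[(iii)] each element of $H$ is within $N^{-1/2}$ of a subset sum of $(g_i)_{i\in E}$.
\end{enumerate}
\end{lem}
\begin{proof}
Cut $\TT$ into $O(N\eta^{-3})$ arcs of length at most $\eta^3$. From each arc put $\lceil\eta^{-2}\rceil$ terms into $E$, or all of its terms if there are fewer. Then any sum of at most $\eta^{-2}$ terms outside $E$, with repetitions allowed, is within $\eta$ of a subset sum of $E$.

Start from $H=0$, and suppose that some $g=g_i$ violates (ii). By the pigeonhole principle, $g=g_0+\eps$ with $qg_0=0$ and $|q\eps|\leq1/N$, for some $1\leq q\leq N^2$. Enlarge $H$ by $\langle g_0\rangle$, which the multiples $kg$ with $0\leq k<q$ approximate within $1/N$. If $|\eps|>\eta$, enlarge $H$ also by $\TT_0$, which the multiples $kqg$ with $0\leq kq\leq1/\eta$ approximate within $1/N$. Now $g$ satisfies (ii), so $H$ has grown. If $H$ is finite with more than $N^2$ elements, then $H\cap\TT_0$ is $1/N$-dense in $\TT_0$, and again we enlarge $H$ by $\TT_0$.

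This stops after $O(\log N)$ steps. Each step costs $O(1/\eta)$ summands and an error $O(1/N)$, which gives (iii).
\end{proof}

\section{Proof of Theorem \ref{MT2}}\label{sec3}
Put $L:=w^c$, and choose parameters
\[L<L_1<L_2<L_3<L_4<M<M_1<M_2<M_3<M_4<w,\]
each a sufficiently large fixed power of the previous one. This determines $c$. Let $a_1,\ldots,a_h$ be a minimal zero-sum sequence. Lemma \ref{LP}(i) gives $h\ll V$, so we may assume that $L$ is large and $h\geq V/L$. By the same lemma and \eqref{slab}, the terms then span $\R^d$.

Let $\|\cdot\|_Z$ be the norm whose unit ball is the zonotope $Z:=\sum_i[-1,1]a_i$. Its dual norm is $\xi\mapsto\sum_i|\xi(a_i)|$, so an Auerbach basis shows that $\sum_i\|a_i\|_Z\leq d$. Split the terms into $O(1)$ classes so that, within each class, the vectors $a_i/\|a_i\|_Z$ are at $Z$-distance at most $1/4d$ from a fixed unit vector. If $J$ lies in one class and $\xi$ has dual norm $1$, then
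\begin{equation}\label{cone}
\|\sigma(J)\|_Z\geq\frac12\sum_{i\in J}\|a_i\|_Z,\qquad
|\xi(\sigma(J))|\geq\sum_{i\in J}\Big(|\xi(a_i)|-\frac{\|a_i\|_Z}{2d}\Big).
\end{equation}

Given a threshold $X\in\{L_4,M_1\}$, apply Lemma \ref{trep} repeatedly in each class until fewer than $X$ of its terms remain. This produces $O(L^4)$ \emph{families}, the $f$th consisting of $\mu_f\geq X/L^3$ blocks with a common sum $b_f$, where $\|b_f\|\leq L$. If $e$ is the sum of the $O(X)$ leftover terms, then
\[\sum_f\mu_fb_f+e=0,\qquad\sum_f\mu_f\gg V/L^2.\]

By Carath\'eodory's theorem, a non-negative relation among $k$ vectors is a sum of at most $k$ non-negative multiples of circuits. We also have the following.
\begin{itemize}
\item[$(*)$] Let $\sum\nu_fb_f=0$, with $0\leq\nu_f\leq\frac34\mu_f$ and $|\nu|\geq V/L^7$, be a multiple of a circuit $z$. Then $z\geq\nu$, and the vectors of this circuit do not lie in a slab \eqref{slab} with $X=L$ and $\rho=1/L_1$.
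\end{itemize}
Indeed, $z\leq\nu$ would give a proper zero-sum subsequence. The second assertion follows by applying Lemma \ref{LP}(i) to the circuit.

\subsection{The thick case: $MP\subseteq Z$}\label{thick}
\emph{Step 1: a simplex.} Take $X=L_4$. The leftover terms have total $Z$-norm $O(L_4/M)$. By \eqref{cone}, the zonotope $\sum_f[-\mu_f,\mu_f]b_f$ contains $Z/3$, and hence contains $2e$. So there is a relation among the $b_f$ with coefficients in $[\mu_f/4,3\mu_f/4]$. Decompose it into circuits and take the heaviest. By $(*)$ this circuit spans $\R^d$, so after relabelling it reads
\[\sum_{i=0}^d\nu_ib_i=0,\qquad 0<\nu_i\leq\tfrac34\mu_i,\qquad\nu_0\geq V/L^7.\]
Let $G:=\Z^d/\langle b_1,\ldots,b_d\rangle$, and let $n$ be the order of $b_0$ in $G$. By $(*)$, we have $\nu_0\leq n\leq|G|\ll L^dV$. So, by Cramer's rule, the coordinates of any $x$ in the basis $b_1,\ldots,b_d$ are $O(L^{d+6}\|x\|)$.

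Put $G_0:=G/\langle b_0\rangle$, so that $|G_0|\ll L^{d+7}$. A character of $G$ sending $b_0$ to $1/n$, together with the quotient map, defines a homomorphism
\[\psi:\Z^d\longrightarrow\TT=\R/\Z\times G_0.\]

\emph{Step 2: a forbidden arc.} For $0\leq i\leq d$, reserve $r_i:=\lceil\mu_i/L\rceil$ blocks with sum $b_i$. Put $b^*:=\frac12\sum_{i=1}^dr_ib_i$ and $\beta:=\nu_0/(4Ln)\gg L^{-d-8}$. We claim that no set $J$ of unreserved terms satisfies
\begin{equation}\label{arc}
\|\sigma(J)+b^*\|\leq2L_3,\qquad\psi(\sigma(J))\in[-\beta,0].
\end{equation}
Otherwise $\sigma(J)+kb_0$ vanishes in $G$ for some integer $0\leq k\leq\nu_0/4L$. The coordinates of $-\sigma(J)-kb_0$ in the basis $b_1,\ldots,b_d$ are then the integers
\[r_i/2+k\nu_i/\nu_0+O(L^{d+6}L_3)\in(0,r_i).\]
So reserved blocks complete $J$ to a non-empty proper zero-sum subsequence.

\emph{Step 3: lifting.} Apply Lemma \ref{torus} to the images under $\psi$ of the unreserved terms, with $N=\lceil L_1\rceil$ and $\eta=1/L_2$. We obtain $H$ and $E$, with $|E|\leq L_3$ and $N^{-1/2}\leq\beta/10$. Let $I$ be the set of unreserved terms outside $E$, so that $|I|=h-O(V/L)$.

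By \eqref{cone}, the terms outside $I$ have total $Z$-norm $O(1/L)$. Hence $Z_I:=\sum_I[-1,1]a_i$ contains $Z/2$, and both $\sigma(I)$ and $b^*$ lie in $O(1/L)Z_I$. So there are $y,\zeta\in\R^I$ with
\[\sum y_ia_i=0,\quad 1-O(1/L)\leq y_i\leq1,\qquad\sum\zeta_ia_i=-b^*,\quad|\zeta_i|\ll1/L.\]
We have $\tau y+\zeta\in[0,1]^I$ for all $\tau$ in an interval of length $1-O(1/L)$. Rounding such a vector gives $J\subseteq I$ with $\|\sigma(J)+b^*\|\ll1$.

If $H\supseteq\TT_0$, then $\psi(\sigma(J))\in H$. Adding a subset of $E$ to $J$ moves this value to within $\beta/10$ of $-\beta/2$, which gives \eqref{arc}. So $H$ is finite. Put $q:=|H\cap\TT_0|\ll L_1^2$ and
\[\Lambda:=\{(x,s)\in\Z^d\times\R:\psi(x)-s\in H\}.\]
This lattice meets $\{0\}\times\R$ in $\{0\}\times q^{-1}\Z$, so $\det\Lambda\geq1/q$. Each term of $I$ lifts to some $v_i=(a_i,\eps_i)\in\Lambda$ with $|\eps_i|\leq\eta$. Writing $\sum y_iv_i=(0,s_0)$, we claim that
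\begin{equation}\label{once}
q|s_0|\leq1+O(1/L).
\end{equation}
Otherwise $\tau$ can be chosen with $\sum(\tau y_i+\zeta_i)\eps_i\equiv-\beta/2\pmod{1/q}$. Rounding the $v_i$ then gives $J$ with $\psi(\sigma(J))\in H-\beta/2+O(\eta)$, and adding a subset of $E$ again yields \eqref{arc}.

\emph{Step 4: a long circuit.} The body $Q:=LP\times[-\eta,\eta]$ contains the independent points $(b_0,1/n),(b_1,0),\ldots,(b_d,0)$ of $\Lambda$, and $\vol(Q)/\det\Lambda\leq V/L$. Lemma \ref{LP}(ii) gives $y^*\geq0$, supported on independent $v_i$, with
\[\sum y_i^*v_i=(0,s_0),\qquad |y^*|\geq h-O(V/L).\]
We may assume $y^*\neq0$. The corresponding $a_i$ satisfy only one relation up to scaling, so $y^*$ is a multiple of a circuit $z$. Moreover, $\sum z_iv_i=(0,k/q)$ for an integer $k\neq0$. By \eqref{once},
\begin{equation}\label{end1}
h-O(V/L)\leq|y^*|\leq(1+O(1/L))\,|z|/|k|.
\end{equation}
Since $|z|\leq\T(A)\ll V$, this settles the thick case.

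\subsection{The thin case: $MP\not\subseteq Z$}\label{thin}
Now there is a linear form $\xi$ with $\max_P|\xi|=1$ and $\sum_i|\xi(a_i)|\leq M$.

\emph{Step 1: a basis.} Take $X=M_1$, and note that $|\xi(b_f)|\leq M/\mu_f\leq1/L_1$. Decompose the relation $\frac12\sum\mu_fb_f+\frac12e=0$ into circuits. By $(*)$, the heaviest one involves $e$. So there are independent $b_1,\ldots,b_s$ and reals $0<\nu_i\leq\mu_i/2$ such that
\[\nu_1\geq V/L^7,\qquad u_0:=\sum\nu_ib_i,\qquad\|u_0\|\ll M_1.\]
The points $\sum\lfloor\tau\nu_i\rfloor b_i$, for $0\leq\tau\leq1$, take at least $\nu_1$ values. Suppose that $s<d$, or that some $\nu_i<M_4$, in which case omit $b_i$ from these sums. We obtain $V/L^7$ lattice points of norm $O(LM_4)$ in a hyperplane, contradicting \eqref{slab}. So $s=d$, and all $\nu_i\geq M_4$.

Put $G:=\Z^d/\langle b_1,\ldots,b_d\rangle$. Since $\nu_1|G|=|\det(u_0,b_2,\ldots,b_d)|$, we have $|G|\leq M_1^2$. By Cramer's rule, every $x\in\R^d$ has the form
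\begin{equation}\label{coord}
x=\varphi(x)u_0+\sum_{i\geq2}x_ib_i,\qquad|\varphi(x)|\ll L^{d+6}\|x\|,\quad|x_i|\leq M_1^2\|x\|.
\end{equation}
Hence $\xi(x)=\varphi(x)\xi(u_0)+O(M_1^3\|x\|/M_4)$. Choosing $x\in P$ with $\xi(x)=1$ shows that $|\xi(u_0)|\gg L^{-d-6}$. Call a term $a$ \emph{small} if $|\xi(a)|\leq1/M_3$. Then small terms have $|\varphi(a)|\leq L_1/M_3$, and at most $MM_3$ terms are not small.

\emph{Step 2: a forbidden interval.} Reserve $r_i:=\lceil\nu_i/M_2\rceil$ blocks with sum $b_i$. From each class of $G$ containing at least $|G|$ small unreserved terms, put $|G|$ of them into a set $E$ and the others into a set $I$. Let $R$ consist of all other unreserved terms. Let $\Gamma$ be the lattice generated by $E$ and the $b_i$, and put $g:=[\Z^d:\Gamma]$ and $u:=\sigma(I)$. Every class of $\Gamma/\langle b_1,\ldots,b_d\rangle$ is a subset sum of $E$. The terms of $I$ lie in $\Gamma$, and so does
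\[\sigma(R)=-u-\sigma(E)-\sum r_ib_i.\]
Moreover, $|E|\leq M_1^4$, $|R|\leq M_3^2$, $\|u\|\ll M_3^2$ and $|I|\geq(1-1/L)h$.

We claim that no $R'\subseteq R$ with $\sigma(R')\in\Gamma$ satisfies
\begin{equation}\label{interval}
-\varphi(\sigma(R'))=\frac1{2M_2}+\tau\varphi(u)\quad\text{with }0\leq\tau\leq1.
\end{equation}
Otherwise, round $(\tau,\ldots,\tau)$ to a set $J\subseteq I$, and choose $E'\subseteq E$ so that $x:=-\sigma(R'\cup J\cup E')$ vanishes in $G$. Then $\|x\|\ll M_3^2$ and $\varphi(x)=1/(2M_2)+O(M_1^5/M_3)$. By \eqref{coord}, the coordinates of $x$ in the basis $b_1,\ldots,b_d$ are the integers
\[\varphi(x)\nu_i+O(M_1^2M_3^2)\in(0,r_i).\]
This gives a non-empty proper zero-sum subsequence.

\emph{Step 3: a large simplex.} For each $i$, at least $M_4/2$ blocks with sum $b_i$ lie inside $I$. Changing their weights evenly and applying \eqref{coord} to $x-u$, we obtain:
\begin{itemize}
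\item[$(**)$] If $\varphi(x)=\varphi(u)$ and $\|x\|\leq M_3^2$, then $x=\sum_Iy_ia_i$ with all $|y_i-1|\leq1/L$.
\end{itemize}

Suppose that $\varphi(u)\leq0$. The claim of Step 2, with $R'=\varnothing$, gives $|\varphi(u)|<1/M_2$. Apply $(**)$ to $x=\varphi(u)u_0$. Then apply Lemma \ref{LP}(i) to $y/2$, in the slab \eqref{slab} with $X=1$ and $\rho=M_1^2/M_2$. This gives $|I|\ll VM_1^2/M_2$, which is false. Hence $\varphi(u)>0$.

Split $R$ into pieces, each having sum in $\Gamma$ and at most $g$ terms. We have
\[-\varphi(\sigma(R))=\varphi(u)+\varphi(\sigma(E))+r_1/\nu_1>\varphi(u)+1/(2M_2).\]
So, as the pieces are added one at a time, one of them jumps across the interval in \eqref{interval}. It contains a term $v$ with $-\varphi(v)\geq\varphi(u)/g$.

Apply $(**)$ to $x=\varphi(u)v/\varphi(v)$, divide $y$ by $1+1/L$, and use Lemma \ref{LP}(ii) in the slab with $X=1$ and $\rho=1/M_3$. We get
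\[\kappa v+\sum y_i^*a_i=0,\qquad0<\kappa\leq g,\qquad|y^*|\geq h-O(V/L),\]
with $y^*\geq0$ supported on independent terms of $I$. The terms of $I$ span $\R^d$, so these extend to a basis $B$ drawn from $I$. The simplex $S:=\mathrm{conv}(B\cup\{v\})$ contains $0$. Since $B\subseteq\Gamma$, we have $|\det B|\geq g$, and so
\begin{equation}\label{end2}
\T(A)\geq\Vol(S)=|\det B|\,(1+|y^*|/\kappa)\geq|y^*|\geq h-O(V/L).
\end{equation}
This completes the proof.\hfill$\square$

\section{An extremal family of examples}

\begin{lem}\label{sieve}
For large $m$, every real $d\times(d+1)$ matrix with entries $O(m)$ is entrywise within $O(m^{1/2})$ of an integer matrix whose columns generate $\Z^d$.
\end{lem}
\begin{proof}
Let $1\leq N\leq m^{O(1)}$, and for each prime $p\mid N$ forbid a proper affine subspace of $\mathbb F_p^k$. We first show that every cube of side $m^{1/2}$ contains an allowed point of $\Z^k$ lying off any given real hyperplane. Fix an allowed class modulo the product of the primes $p\mid N$ below $\frac18\log m$. This class meets the cube in a grid with $\gg m^{1/4}$ points on each side. There are $O(\log m/\log\log m)$ other primes. Each of them, and the hyperplane, removes a proportion $O(1/\log m)$ of the grid, so some point survives.

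Now choose the rows one at a time, keeping them independent modulo every prime. Given rows $r_1,\ldots,r_k$ with $k<d$, the map $\phi(x):=r_1\wedge\cdots\wedge r_k\wedge x$ has rank at least $2$ modulo every prime. Pick a coordinate vector $e$ with $\phi(e)\neq0$. Choose $x$ near the next target row so that $\phi(x)$ is not parallel to $\phi(e)$, and is non-zero modulo each prime dividing $\phi(e)$. Let $N$ be the absolute value of a non-zero $2\times2$ minor of $(\phi(x),\phi(e))$. A prime dividing $\phi(x+se)$ must divide $N$, and it excludes only one residue class of $s$. So some $0\leq s\leq m^{1/2}$ makes $\phi(x+se)$ primitive, and we take $r_{k+1}:=x+se$.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}
For $A=mK\cap\Z^d$ we have $V\asymp_K m^d$ and $w\asymp_K m$, so Theorem \ref{MT2} gives the upper bound.

Let $S\subseteq K$ be a simplex attaining $\T(K)$, with centroid $s$. For a large constant $C=C(K)$ and small $\eps$, the simplex $(1-C\eps)S-\eps s$ lies in $(1-\eps)K$ and contains a ball of radius $\gg_K\eps$ about $0$. Take $\eps$ to be a large multiple of $m^{-1/2}$, dilate by $m$, and apply Lemma \ref{sieve} to the vertices. The new vertices lie in $mK$, generate $\Z^d$, and surround $0$. By \eqref{cramer}, $\Ci(A)\geq\T(K)m^d-O_K(m^{d-1/2})$.\hfill$\square$

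\section{Proof of Theorem \ref{MT3}}
Put $A:=mK\cap\Z^d$ and $\Delta:=\T(K)m^d$. Every simplex in $mK$ has $\Vol\leq\Delta$. Take a longest minimal zero-sum sequence; its length is $h\sim\Delta$. Suppose that $h>\Ci(A)$ for an unbounded set of $m$. We pass to subsequences freely, and constants may depend on the subsequence.

\begin{lem}\label{stab}
There is a simplex $S$ with vertices in $A$ and $\Vol(S)\sim\Delta$, with respect to which all but $o(h)$ terms have integer barycentric coordinates. Moreover, either the vertices of $S$ generate $\Z^d$ and $0\in S$, or all but $o(h)$ terms lie in the affine hull of a facet of $S$.
\end{lem}
\begin{proof}
The circuit found in Subsection \ref{thick} has length $\sim\Delta$. The one found in Subsection \ref{thin} has length at least $|y^*|/\kappa\gg V/M_1^2$. By Lemma \ref{LP}(i) and \eqref{slab}, neither lies in a hyperplane. So the family $B$ from Lemma \ref{LP}(ii) has full rank.

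In the thick case, \eqref{cramer} and \eqref{end1} force the vertices of the circuit to generate $\Z^d$, and force $|k|=1$. Hence $B$ generates $\Lambda$; let $S$ be the simplex of this circuit. In the thin case, \eqref{end2} forces $|\det B|=g$, so $B$ generates $\Gamma$; keep the simplex $S$.

In both cases, each vector with $y_i'>0$ has integer coordinates in $B$, with some sum $j_i\geq1$. Now $\sum y'_i(j_i-1)=|y^*|-|y'|=o(h)$, while $y'_i\leq1$ and $|y'|=h-o(h)$. So $j_i=1$ for all but $o(h)$ terms.
\end{proof}

Barycentric coordinates are bounded on $mK$. We may therefore assume that there are $O(1)$ \emph{frequent} values $a$, with fixed integer barycentric coordinates and multiplicities $\sim p_ah$, where $p_a>0$, and that the set $R$ of all other terms has size $o(h)$. In particular,
\begin{equation}\label{mean}
\sum p_a=1,\qquad\Big\|\sum p_aa\Big\|=o(1).
\end{equation}

In both cases below we use $d+1$ points of $A$ that generate $\Z^d$ and form a circuit $z$ of length $n\sim\Delta$. They define a surjection $\Z^{d+1}\to\Z^d$ with kernel $\Z z$. The \emph{level} of a lift is its coordinate sum, so the levels of the lifts of a point form a class modulo $n$. We will show that $h\leq n$, which is a contradiction. Note the following.
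\begin{itemize}
\item[$(\dagger)$] If some lifts of points of $A$ satisfy no non-trivial non-negative relation, then $z$ is not a non-negative combination of them with total weight greater than $\Delta$.
\end{itemize}
Indeed, the maximum weight is attained on independent lifts. It is therefore the length of a circuit divided by a positive integer.

\subsection{The frequent values span $\R^d$ affinely}
By Lemma \ref{stab}, we can use the vertices of $S$. Let $\tilde a$ be the lift of level $1$ of a frequent value $a$, and let $\mathcal C$ be the cone generated by these fixed vectors. By \eqref{mean}, $z/n$ tends to the interior point $p:=\sum p_a\tilde a$ of $\mathcal C$. Since $2n>\Delta$, any $d+1$ independent $\tilde a$ form a basis of $\Z^{d+1}$. By Carath\'eodory's theorem, each lattice point of $\mathcal C$ of level $\ell$ is thus a sum of $\ell$ vectors $\tilde a$.

We claim that, for non-empty $R'\subseteq R$, no lift $\tilde x$ of $-\sigma(R')$ lies in $\mathcal C$ and has level $\ell\leq9n/10$. Put $\delta:=\min p_a/20$. If $\ell\leq\delta n$, write $\tilde x$ as a sum of $\ell$ vectors $\tilde a$. Otherwise $\tilde x=\ell p+o(n)$. Subtract $\lfloor p_a(\ell-\delta n)\rfloor$ copies of each $\tilde a$; the remainder is $\delta np+o(n)\in\mathcal C$, and is a sum of $\delta n+O(1)$ vectors $\tilde a$. Either way, we use fewer copies of each $a$ than are available, contradicting minimality.

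Give each $v\in R$ its lift $\tilde v$ with level $j\in(-9n/10,n/10]$, so that $\tilde v=jz/n+O(1)$. Suppose that $j\leq0$. By the claim, $-\tilde v\notin\mathcal C$, and hence $\tilde v=O(1)$. So $z-\eps n\tilde v\in\mathcal C$ for a constant $\eps>0$. This expresses $z$ with total weight at least $(1+\eps)n$, contradicting $(\dagger)$.

Thus all levels in $R$ lie in $[1,n/10]$. By the claim, no subset of $R$ has total level in $(n/10,n/5]$, so $R$ has total level at most $n/10$. The total level of the sequence is a multiple of $n$ lying between $h$ and $h+n/10<2n$. Therefore $h\leq n$.

\subsection{The frequent values lie in an affine hyperplane}
Assume that $S/m$ converges. By \eqref{mean}, $0$ is in the convex hull of at most $d$ affinely independent limits of frequent $a/m$. Complete these to a simplex using vertices of $\lim S/m$. Its volume is a positive integer multiple of that of $\lim S/m$, so it is a largest simplex with $0$ on its boundary. Hence $d=2$.

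A largest triangle cannot have $0$ as a vertex, since $K$ is symmetric. Three collinear frequent values would give a triangle with $\Vol\geq2\Vol(S)$. So there are exactly two frequent values $b_1,b_2$. They are linearly independent, as otherwise $O(m)$ copies of them would sum to $0$.

Put $\Gamma:=\langle b_1,b_2\rangle$, $g:=[\Z^2:\Gamma]$ and $U:=\Delta/g$. By \eqref{mean}, $U\to\infty$. For $x=x_1b_1+x_2b_2$, applying a linear form of bounded norm equal to $1$ on $b_1-b_2$ gives
\begin{equation}\label{xi}
x_i=(p_{b_i}+o(1))(x_1+x_2)+O(\|x\|).
\end{equation}
Put $\omega(x):=1-x_1-x_2$, and extend $\omega$ additively to sets of terms. The triangle $b_1,b_2,v$ has $\Vol=g|\omega(v)|$, so $|\omega(v)|\leq U$ for $v\in A$. Also, $\omega(R)=h$. By \eqref{xi} and minimality, there is a constant $C$ such that, for each fixed $\delta>0$ and large $m$,
\begin{equation}\label{gap}
R'\subseteq R,\ \sigma(R')\in\Gamma\quad\Longrightarrow\quad\omega(R')\notin\big(C|R'|,\,(1-\delta)h\big].
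\end{equation}
We may assume that $g$ is constant or tends to infinity.

\emph{Step 1: a third vertex.} Split $R$ into minimal zero-sum sequences modulo $\Gamma$. By \eqref{gap}, one of them has $\omega\geq(1-o(1))h$. Its length $\ell\leq g$ therefore satisfies $\ell\sim g$, and all but $o(g)$ of its terms have $\omega\sim U$.

Remove one of its terms, and form as many disjoint pairs of incongruent terms as possible, say $k$. The Kemperman--Scherk theorem \cite{Sch} states that $|X+Y|\geq|X|+|Y|-1$ when $0\in X\cap Y$ and $0$ has only one representation in $X+Y$. Apply it to the subset sums of the pairs and of the unpaired terms. This gives $g\geq\ell+k$, so $k=o(g)$. The unpaired terms lie in a single class $\gamma$, whose order exceeds $g/2$, so $\gamma$ generates $\Z^2/\Gamma$. If $g$ is constant, then $\ell=g$ and the removed term also lies in $\gamma$.

We thus obtain a set $\mathcal G\subseteq R$ of $(1-o(1))g$ terms of class $\gamma$, each with $\omega\sim U$. We may assume that it contains a term $b_3$ whose value $\omega_3:=\omega(b_3)$ is largest among all terms of $R$ of class $\gamma$. The points $b_1,b_2,b_3$ generate $\Z^2$. By \eqref{xi}, they form a circuit $z=(z_1,z_2,g)$ of length $n=g\omega_3\sim\Delta$, with $z_1,z_2\gg n$. If a lift of $\sigma(R')$ has level $j$ and third coordinate $k$, then $\sigma(R')$ has class $k\gamma$, and
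\begin{equation}\label{level}
\omega(R')=|R'|-j+k\omega_3.
\end{equation}
Lift each term of $\mathcal G$ with $k=1$. Its level lies between $1$ and $o(U)$.

\emph{Step 2: all levels are positive.} Give every other $v\in R$ its lift $\tilde v$ with level $j\in(-9n/10,n/10]$, and suppose that $j\leq0$. By \eqref{level}, $k\omega_3<\omega(v)\leq U$, so the choice of $b_3$ forces $k\leq0$. Also, $|k|\leq9g/10+1+o(1)$, whence $|k|\leq|\mathcal G|$. Let $R'$ consist of $v$ and $|k|$ terms of $\mathcal G$, using $b_3$ if $k=-1$. Then $\sigma(R')\in\Gamma$ and $\omega(R')\leq1-j<1+9n/10$.

If $k\leq-2$, then $\omega(R')\geq|k|U/3$, contradicting \eqref{gap}. So $k\in\{0,-1\}$ and $\omega(R')=1-j$, and \eqref{gap} gives $\tilde v=O(1)$. If $\tilde v\leq0$, then $R'$ and $O(1)$ frequent terms sum to $0$, which is impossible. Otherwise $\tilde v$ and the three unit vectors satisfy no non-trivial non-negative relation, while $z-\eps n\tilde v\geq0$ for a constant $\eps>0$. This contradicts $(\dagger)$. So all levels lie in $[1,n/10]$.

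\emph{Step 3: the total level.} If $h>n$, then the total level of the sequence is at least $2n$. So $R\setminus\mathcal G$ has total level at least $(1-o(1))n$, while $\omega(R\setminus\mathcal G)=o(n)$. Order its terms so that the partial sums of $\omega$ have absolute value at most $U+o(n)$, and stop when the level $j$ reaches $[n/3,n/2]$. By \eqref{level}, the third coordinate then satisfies
\[g/3-1-o(g)\leq k\leq g/2+1+o(g).\]
Hence $0\leq g-k\leq|\mathcal G|$, whether $g$ is constant or tends to infinity. Adding $g-k$ terms of $\mathcal G$ gives a subset of $R$ with sum in $\Gamma$ and $\omega=n-j+o(n)$. This contradicts \eqref{gap}. Therefore $h\leq n$.\hfill$\square$

\appendix
\section{Proof of Corollary \ref{square}}
By Theorem \ref{MT3}, it suffices to find the longest circuit in the square (cf.\ \cite{GP}). For $0\leq s,t\leq2m$, the points $(-m,-m)$, $(m,s-m)$, $(t-m,m)$ satisfy the relation with coefficients
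\begin{equation}\label{tri}
m(s+t)-st,\qquad m(2m-t),\qquad m(2m-s),
\end{equation}
whose sum is $4m^2-st$. Take $s=1$ and $t=q(m)$, which is $O(\log m)$. A common prime factor of \eqref{tri} cannot divide $m$, so it divides $q(m)-1$. But every prime below $q(m)$ divides $m$. Hence there is a circuit of length $4m^2-q(m)$.

By \eqref{cramer}, a longer circuit would be a triangle whose vertices generate $\Z^2$, with $\Vol>4m^2-2m$. It touches all four sides of the square, so one vertex is a corner, say $(-m,-m)$. The opposite corner is not a vertex, or else every $2\times2$ minor would be divisible by $m$. So the triangle has the form above, and the numbers \eqref{tri} are coprime. This forces $\gcd(st,m)=1$ and $st\neq1$. Therefore $st\geq q(m)$, and the circuit is not longer.\hfill$\square$

\end{document}
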